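\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cQ}{\mathcal Q}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}\newcommand{\cC}{\mathcal C}
\newcommand{\sO}{\mathsf O}\newcommand{\ot}{\otimes}\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}\newcommand{\ga}{\gamma}\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}\newcommand{\si}{\sigma}\newcommand{\Ups}{\Upsilon}
\newcommand{\id}{\mathsf{id}}\newcommand{\hgt}{\mathsf{ht}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Rep}{Rep}

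\begin{document}

\title[Boundary factorization and Q-operators]{Boundary factorization and Q-operators for open spin chains of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, Vlaar and Weston proved a factorization identity for the diagonal K-operators of quantum affine $\mathfrak{sl}_2$. We extend it to non-diagonal boundaries and prove the factorization of transfer matrices for which it was designed, in every untwisted affine type. For boundaries given by quantum symmetric pairs with a common diagram involution we then prove a boundary version of the Frenkel--Hernandez theorem on spectra, in which entire functions replace Baxter's polynomials. For the XXZ chain with generic non-diagonal boundaries we find the K-operators in closed form and obtain an entire Q-operator satisfying a homogeneous TQ relation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
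\tableofcontents

\section{Introduction}

\subsection{Background and overview}
Baxter's method \cite{Ba72} finds the spectrum of a transfer matrix $\cT$ from a functional equation involving a second commuting operator $\cQ$. For closed chains, both are traces of the universal R-matrix over modules of a Borel subalgebra \cite{BLZ99}, so identities between modules become identities between operators. For $\mathfrak{sl}_2$, an isomorphism $\cO:\varrho\ot\bar\varrho\to\upsilon\ot\phi$ of suitably shifted Borel modules \cite{KT14} factorizes the transfer matrix of the Verma module $\upsilon$:
\begin{equation}\label{intro:TQQ}
\cT_\upsilon(z)\;\propto\;\cQ(q^{-\mu/2}z)\,\overline\cQ(q^{\mu/2}z).
\end{equation}
In arbitrary type, Frenkel and Hernandez \cite{FH15} used the category $\sO$ of \cite{HJ12} to express all spectra through q-characters and Q-operators. They also proved that the normalized Q-operators are polynomials.

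Open chains have two-row transfer matrices \cite{Sk88}, which involve a K-matrix at each end. In rank one and for diagonal K-matrices, Q-operators were studied in \cite{FS15,BT18,VW20,Ts21}. In that setting Cooper, Vlaar and Weston \cite{CVW23} proved the \emph{boundary factorization identity}, which says that $\cO$ is compatible with the K-operators. They left the deduction of \eqref{intro:TQQ} and the non-diagonal case to later work. Non-diagonal boundaries and higher rank are also listed as open problems in \cite{FS15,Ts21}.

For the XXZ chain with generic boundaries, polynomial Q-functions satisfy an inhomogeneous TQ relation \cite{CYSW13}. Yang, Nepomechie and Zhang \cite{YNZ06} proposed to obtain $\cQ$ as a limit of fused transfer matrices. Lazarescu and Pasquier \cite{LP14} obtained a factorization and a homogeneous TQ relation for this chain by a matrix product construction; theirs is the closest earlier work in rank one. In higher rank the closest is that of Appel and Vlaar \cite{AV25}, who constructed commuting boundary transfer matrices for finite-dimensional auxiliary spaces.

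\subsection{Present work}
Let $\mathfrak g$ be any simple Lie algebra. A boundary is given by a quantum affine symmetric pair with Satake diagram $(X,\tau)$. It is \emph{quasi-split} if $X=\emptyset$. The identity of \cite{CVW23} holds for all quasi-split boundaries, by the same argument (Theorem \ref{thm:bfi}). Our main results concern what can be built on it.
\begin{enumerate}
\item[(i)] Suppose both boundaries are quasi-split, with the same $\tau$, and $\tau(0)$ is equal or adjacent to $0$. Then the two-row transfer matrices define a ring homomorphism on the Grothendieck ring of $\sO$ (Theorem \ref{thm:hom}). This gives \eqref{intro:TQQ} for diagonal and non-diagonal boundaries, its analogue in every type, and all generalized TQ relations (Corollary \ref{crl:TQ}).
\item[(ii)] Let $|q|<1$ and allow $X\ne\emptyset$. Every joint eigenvalue of the transfer matrices is obtained by substituting meromorphic Q-functions into q-characters. Under an explicit inequality, which holds for small twist in the setting of (i), the Q-functions become \emph{entire} after two normalizations: the one known from closed chains, and one which depends on the boundaries but not on the chain (Theorem \ref{thm:spectrum}).
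\item[(iii)] For the q-Onsager algebra, the K-operators on $\varrho$ and $\bar\varrho$ are products of four deformed exponentials and a Gaussian (Theorem \ref{thm:explicit}). For $|q|<1$, every XXZ chain whose K-matrices have nonzero off-diagonal entries has an entire Q-operator obeying an explicit homogeneous TQ relation (Theorem \ref{thm:XXZ}).
\end{enumerate}
The cases not covered are listed in Section \ref{sec:discussion}.

\subsection{Outline}
Section \ref{sec:loop} collects facts on quantum loop algebras, and Section \ref{sec:K} introduces K-operators and the factorization identity. Sections \ref{sec:T}, \ref{sec:spectrum} and \ref{sec:XXZ} prove (i), (ii) and (iii). Appendix \ref{app} contains a lemma on q-difference equations.

\section{Quantum loop algebras and their representations}\label{sec:loop}

This section fixes notation and recalls known results.

\subsection{The algebra and its gradings}
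Let $\mathfrak g$ have nodes $I$, fundamental weights $\varpi_i$, weight lattice $P\subset\mathfrak h^*$ and highest root $\theta$. Put $\hat I=I\cup\{0\}$ and $\delta=\al_0+\theta$. Let $(a_{ij})$ be the affine Cartan matrix and $\hat Q^+$ the monoid generated by the $\al_j$, $j\in\hat I$. As an element of $\mathfrak h^*$, $\al_0$ means $-\theta$. The numbers $d_j=(\al_j,\al_j)/2$ are coprime integers.

Fix $q\in\C^\times$, not a root of unity, together with a logarithm of $q$, and put $q_j=q^{d_j}$. The quantum loop algebra $U$ has generators $e_j,f_j,k_j^{\pm1}$ ($j\in\hat I$) and coproduct
\[
\Delta(e_j)=e_j\ot1+k_j\ot e_j,\qquad \Delta(f_j)=f_j\ot k_j^{-1}+1\ot f_j,\qquad\Delta(k_j)=k_j\ot k_j .
\]
The $e_j$ generate $U^+=\bigoplus_{\beta\in\hat Q^+}U^+_\beta$, and together with the $k_j^{\pm1}$ they generate the Borel subalgebra. All modules are graded, $V=\bigoplus_{\la\in\mathfrak h^*}V^\la$, with $k_j$ acting on $V^\la$ by $q^{(\al_j,\la)}$. Finite-dimensional $U$-modules have weights in $P$. The one-dimensional Borel module of weight $\la$ is denoted $[\la]$.

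Given a nonzero $\mathsf s:\hat I\to\{0,1\}$, extended additively, let $V_z$ be the pullback of $V$ by $e_j\mapsto z^{\mathsf s_j}e_j$, $f_j\mapsto z^{-\mathsf s_j}f_j$. Let $V(a)$ be the pullback by $e_0\mapsto ae_0$, $f_0\mapsto a^{-1}f_0$. Rescaling weight spaces gives
\begin{equation}\label{shift}
V_z\cong V(u),\qquad u=z^h,\quad h=\mathsf s(\delta).
\end{equation}
A series $x=\sum_\beta x_\beta$ with $x_\beta\in U^+_\beta$ acts on $V_z$ by an element $x_V(z)\in\End(V)[[z]]$ in two cases: if $\dim V<\infty$, or if $\mathsf s\equiv1$ (the principal grading). In both, finitely many $\beta$ contribute to each power of $z$.

The universal R-matrix is $\cR=\bigl(1-\sum_j(q_j-q_j^{-1})e_j\ot f_j+\cdots\bigr)\kappa^{-1}$, where $\kappa$ acts on $V^\la\ot V'^{\la'}$ by $q^{(\la,\la')}$. It satisfies $\cR\Delta=\Delta^{\rm op}\cR$, $(\Delta\ot\id)\cR=\cR_{13}\cR_{23}$ and $(\id\ot\Delta)\cR=\cR_{13}\cR_{12}$. We write $\cR_{VV'}(z)$ for its action on $V_z\ot V'$.

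\subsection{Category $\sO$ and q-characters}
The category $\sO$ consists of the Borel modules with finite-dimensional weight spaces whose weights lie below finitely many weights. We follow \cite{HJ12,FH15}. Thus $L^\pm_{i,a}$ is the simple module of highest $\ell$-weight $\Psi_{i,a}^{\pm1}$, we have $Y_{i,a}=[\varpi_i]\Psi_{i,a/q_i}\Psi_{i,aq_i}^{-1}$, and $A_{i,a}$ is the usual monomial in the $Y_{j,b}^{\pm1}$ of weight $\al_i$. The fundamental and Kirillov--Reshetikhin modules are
\[
F_i=L(Y_{i,1}),\qquad F_i^{(k)}=L(Y_{i,q_i}Y_{i,q_i^3}\cdots Y_{i,q_i^{2k-1}}).
\]
The latter is a subquotient of $\bigotimes_{m=1}^kF_i(q_i^{2m-1})$, and also of $[k\varpi_i]\ot L^+_{i,1}\ot L^-_{i,q_i^{2k}}$. We use four facts.
\begin{enumerate}
\item[(Q1)] The q-character $\chi_q$ is an injective ring homomorphism on $K_0(\sO)$, so this ring is commutative \cite{HJ12}. The Grothendieck ring $\Rep$ of finite-dimensional $U$-modules is the polynomial ring in the $[F_i(a)]$ \cite{FR99}.
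\item[(Q2)] Each monomial of $\chi_q(F_i)$ other than $Y_{i,1}$ is $Y_{i,1}$ times a nonempty product of $A^{-1}_{j,q^r}$ with $r>0$, and involves only $Y^{\pm1}_{j,q^r}$ with $r>0$ \cite{FM01}.
\item[(Q3)] The modules $L^\pm_{i,a}$ have the same character $\chi_i$ \cite{HJ12}, and $\chi_q(L^+_{i,a})=\Psi_{i,a}\chi_i$ \cite{FH15}. Moreover $\chi_i=\prod_{\al>0}(1-[-\al])^{-n_i(\al)}$, where $n_i(\al)$ is the coefficient of $\al_i$ in the root $\al$. This was conjectured in \cite{MY14}, and proved in \cite{Le18} apart from some nodes of $E_8$ and in \cite{Ne25} in general.
\item[(Q4)] Divide q-characters by their highest monomials. Then each weight component of $\chi_q(F_i^{(k)}(q_i^{-2k}))$ equals that of $\chi_q(L^-_{i,1})$ for large $k$ \cite{Na03,He06,HJ12}.
\end{enumerate}

\section{K-operators and the boundary factorization identity}\label{sec:K}

Here we recall the universal K-matrix in the form we need and extend the identity of \cite{CVW23}.

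\subsection{The twist map}
Let $\tau$ be an automorphism of the affine Dynkin diagram with $\tau^2=\id$. It acts on $\mathfrak h^*$ by $\al_j\mapsto\al_{\tau j}$. Define an automorphism of $U$ by $\psi(e_j)=f_{\tau j}$, $\psi(f_j)=e_{\tau j}$, $\psi(k_j)=k_{\tau j}^{-1}$, and put $\cS=(\id\ot\psi)\cR$. Both legs of $\cS$ lie in the Borel subalgebra. From $(\psi\ot\psi)\cR=\cR_{21}$ and the Yang--Baxter equation we get
\begin{equation}\label{S:rels}
\cS_{21}=\cS,\qquad(\Delta\ot\id)\cS=\cS_{13}\cS_{23},\qquad\cR_{23}\cS_{12}\cS_{13}=\cS_{13}\cS_{12}\cR_{23}.
\end{equation}
If $\mathsf s$ is $\tau$-invariant, $\cS$ acts on $V_y\ot V'_z$ by a series $\cS_{VV'}(yz)$.

\subsection{The universal K-matrix}
The following result builds on \cite{Ko14,BW18,BK19}.

\begin{thrm}[{\cite[Sec.~8]{AV22a}, \cite[Secs.~3.6, 4]{AV22b}}]
For every quantum affine symmetric pair with Satake diagram $(X,\tau)$, with parameters normalized for the loop algebra, there is an invertible operator $\cK=\Ups G$ such that
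\begin{equation}\label{K:cop}
\Delta(\cK)=\cK_1\,\cS\,\cK_2 .
\end{equation}
Here $\Ups=\sum_{\beta\in\hat Q^+}\Ups_\beta$ with $\Ups_\beta\in U^+_\beta$ and $\Ups_0=1$. The factor $G$ is a function of the weight times a quantum Weyl group operator for the longest element of $X$.
\end{thrm}

Our $\cK$ is the inverse of the semi-standard K-matrix of those papers; inverting their coproduct formula gives \eqref{K:cop} because $\cS_{21}=\cS$. If $\mathsf s$ is $\tau$-invariant and vanishes on $X$, then $\cK$ acts on finite-dimensional $U$-modules by series $\cK_V(z)$ with invertible constant term. These commute with module maps.

Now let $X=\emptyset$. The parameters are then $\ga_j=\Omega(\al_j)$, for a homomorphism $\Omega:\mathfrak h^*\to\C^\times$, and $s_j\in\C$. One requires $\ga_j=\ga_{\tau j}$ whenever $a_{j,\tau j}=0$. The $s_j$ obey the conditions of \cite{Ko14}, which are void for $\mathfrak g=\mathfrak{sl}_2$, $\tau=\id$. The factor $G$ acts in weight $\la$ by $\Omega(\la)q^{(\la,\tau\la)/2}$, and $\Ups$ is determined by
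\begin{equation}\label{Ups:rel}
(f_j+c_j\ga_jk_j^{-1}e_{\tau j}+s_jk_j^{-1})\,\Ups=\Ups\,(f_j+c_j\ga_{\tau j}e_{\tau j}k_j+s_jk_j),\qquad c_j=q^{(\al_j,\al_{\tau j})/2}.
\end{equation}
These relations express the $[\Ups_\beta,f_j]$ through lower terms, so $\Ups_\beta$ is polynomial in the parameters. Once the factors $G$ and $\kappa$ are moved to the right, \eqref{K:cop} is a family of identities in the tensor square of the Borel subalgebra. So in the principal grading, $\cK$ acts on \emph{all} Borel modules, commutes with their morphisms and satisfies \eqref{K:cop}.

\subsection{The identity}
Let $\mathfrak g=\mathfrak{sl}_2$, and write $p=q^2$, $\al=\al_1$, $\varpi=\varpi_1$. On the space $W$ with basis $w_0,w_1,\dots$ define
\[
aw_{n+1}=w_n,\quad aw_0=0,\quad a^\dag w_n=(1-p^{n+1})w_{n+1},\quad Dw_n=nw_n,\quad\bar a^\dag=-p^{-D}a^\dag .
\]
For $\mu\in\C$ there are four Borel module structures on $W$:
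\[
\begin{array}{c|ccc}
&(1-p)e_0&(1-p)e_1&\text{weight}\\\hline
\varrho&a^\dag&pa&-D\al\\
\bar\varrho&p\bar a^\dag&a&-(D+1)\al\\
\upsilon&a^\dag&pa(q^{-\mu}-q^{\mu-2D})&(\mu-1)\varpi-D\al\\
\phi&0&qa&-(\mu+1)\varpi-D\al
\end{array}
\]
The module $\upsilon$ extends to $U$, with $f_0,f_1$ acting as $e_1,e_0$. Put $e_p(x)=\sum_nx^n/(p;p)_n$. By \cite{KT14} and \cite[Sec.~4.5]{CVW23}, the operator $\cO=e_p(pa_1\bar a_2^\dag)^{-1}q^{\mu(D_1-D_2)/2}$ is an isomorphism from $\varrho_{q^{-\mu/2}}\ot\bar\varrho_{q^{\mu/2}}$ to $\upsilon\ot\phi$.

\begin{thrm}\label{thm:bfi}
For any $\mathfrak g$ and any quasi-split boundary, a morphism $V\ot V'\to\bar V\ot\bar V'$ of Borel modules intertwines $\cK_V(z)_1\cS_{VV'}(z^2)\cK_{V'}(z)_2$ with $\cK_{\bar V}(z)_1\cS_{\bar V\bar V'}(z^2)\cK_{\bar V'}(z)_2$. In particular, for $\mathfrak{sl}_2$,
\begin{equation}\label{bfi}
\cK_\upsilon(z)_1\,\cS_{\upsilon\phi}(z^2)\,\cK_\phi(z)_2\,\cO=\cO\,\cK_\varrho(q^{-\mu/2}z)_1\,\cS_{\varrho\bar\varrho}(z^2)\,\cK_{\bar\varrho}(q^{\mu/2}z)_2 .
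\end{equation}
\end{thrm}
\begin{proof}
By \eqref{K:cop}, the two operators are the actions of $\cK$ on the two tensor products.
\end{proof}

For $\tau\ne\id$, \eqref{bfi} is the main theorem of \cite{CVW23}. The case $\tau=\id$ is the non-diagonal one, and is made explicit in Section \ref{sec:XXZ}.

\section{Transfer matrices and their factorization}\label{sec:T}

We now take traces over infinite-dimensional modules.

\subsection{Definition}
Fix a finite-dimensional $U$-module $M$, the state space of the chain. Fix two boundaries $\cK,\cK'$ with diagrams $(X,\tau)$, $(X',\tau)$ such that $X\cup X'\neq\hat I$. Let $\mathsf s$ vanish exactly on $X\cup X'$. Let $\zeta$ be the Hopf automorphism $e_j\mapsto q_je_j$, $f_j\mapsto q_j^{-1}f_j$, $k_j\mapsto k_j$, so that $\zeta^2=S^{-2}$ for the antipode $S$. Put
\[
\wt\cK=\zeta(\cK')^{-1},\qquad\wt\cS=(\zeta\ot\zeta)(\cS)^{-1},\qquad\cM=\cR\,\cK_1\,\cS .
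\]
The transfer matrix of $V$ is the partial trace
\begin{equation}\label{T:def}
\cT_V=\Tr_V\bigl(\wt\cK_1\,\cM\big|_{V_z\ot M}\bigr).
\end{equation}
For a finite-dimensional $U$-module $V$ it lies in $\End(M)[[z]]$.

Call the pair of boundaries \emph{twistable} if $X=X'=\emptyset$ and $a_{0,\tau0}\ne0$. This includes all split pairs in all types. Let $\hgt$ be the linear form on $\mathfrak h^*$ with $\hgt(\al_i)=1$ for $i\in I$. In the twistable case we replace $\Omega(\la)$ by $t^{-\hgt\la}\Omega(\la)$ in $\cK$, leaving $\cK'$ alone. This respects the constraints on the $\ga_j$, because none of them involves the node $0$. We treat $t$ as a formal variable, and let $\mathbb L$ be the ring of series in $t$ whose exponents lie in finitely many sets $r+\Z_{\ge0}$, $r\in\C$. The transfer matrix of $[\la]$ is the operator $\La^\la$ which acts on $M^{\nu}$ by
\begin{equation}\label{Lambda}
t^{-\hgt\la}\,\Omega(\la)\,\Omega'(\la)^{-1}q^{(\la,\tau\nu-\nu)} .
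\end{equation}

\subsection{The ring homomorphism}

\begin{thrm}\label{thm:hom}
For twistable boundaries, \eqref{T:def} converges $t$-adically for all $V\in\sO$ and defines a ring homomorphism
\[
K_0(\sO)\to(\End(M)\ot\mathbb L)[[u]],\qquad[V]\mapsto\cT_V(u).
\]
For general boundaries it defines a ring homomorphism $\Rep\to\End(M)[[u]]$. In both cases $\cT_{V(a)}(u)=\cT_V(au)$, and all coefficients of all $\cT_V(u)$ commute.
\end{thrm}

The statement for $\Rep$ is essentially in \cite{AV25}. The trace computation below goes back to \cite{Sk88}.

\begin{proof}
\emph{Convergence and additivity.} Let $V\in\sO$. Take the coefficient of $z^n$ in $\wt\cK_1\cM$ and its diagonal block on $V^\la\ot M$. This block is $t^{-\hgt\la}$ times the action of an element of $U^+\ot\End(M)[t^{\pm1}]$. That element does not depend on $V$, and its degree in $t^{\pm1}$ is bounded in terms of $n$ alone. So the sum over $\la$ converges. The trace on $V^\la$ is the sum of the traces on the finitely many composition factors having the weight $\la$. Hence $\cT_V$ is an additive function of the class of $V$. For $\Rep$, additivity is clear.

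\emph{Multiplicativity.} From \eqref{K:cop} and \eqref{S:rels} we obtain $\Delta(\wt\cK)=\wt\cK_2\wt\cS\wt\cK_1$ and
\[
(\Delta\ot\id)\cM=\cR_{13}\cK_1\,(\cR_{23}\cS_{12}\cS_{13})\,\cK_2\cS_{23}=\cM_{13}\,\cS_{12}\,\cM_{23}.
\]
Choose a weight basis of $V'$, and let superscripts denote matrix entries in $V'$. Then
\[
\cT_{V\ot V'}=\sum_{a,b,c,d}\wt\cK^{ab}\,\Tr_V\bigl(\wt\cS^{bc}\,\wt\cK_1\cM_{13}\,\cS^{cd}\bigr)\,\cM^{da}.
\]
At a given order in $z$, each $a$ is paired with finitely many $b,c,d$. The contribution of $a$ and $V^\la$ has $t$-order at least $-\hgt(\la+\operatorname{wt}a)$ minus a constant. So we may reorder the sum and move $\cS^{cd}$ to the front of the trace.

The legs of $\cS$ have degrees $\beta$ and $\tau\beta$, and $\cS^{-1}=(S\ot\id)\cS$. Hence $\wt\cS=(\zeta^2\ot\id)\cS^{-1}=(S^{-1}\ot\id)\cS$. Since $\Delta(\cS^{bd})=\sum_c\cS^{bc}\ot\cS^{cd}$, the antipode axiom gives $\sum_c\cS^{cd}\wt\cS^{bc}=\delta_{bd}$. Therefore
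\[
\cT_{V\ot V'}=\cT_V\sum_{a,b}\wt\cK^{ab}\cM^{ba}=\cT_V\cT_{V'} .
\]

\emph{Spectral parameter.} By \eqref{shift}, $\cT_V$ is unchanged when $z$ is multiplied by an $h$-th root of unity. So it is a series in $u$, and $\cT_{V(a)}(u)=\cT_V(au)$. By (Q1), $\cT_V(au)$ commutes with $\cT_{V'}(bu)$ for all $a,b\in\C^\times$. Comparing powers of $a$ and $b$ finishes the proof.
\end{proof}

\subsection{Q-operators}
For twistable boundaries define $\cQ_i=\cT_{L^+_{i,1}}$ and $\overline\cQ_i=\cT_{L^-_{i,1}}$. Their constant term is the invertible element $\chi_i(\La)$, obtained from $\chi_i$ by $[\la]\mapsto\La^\la$.

\begin{crl}\label{crl:TQ}
Let the boundaries be twistable.
\begin{enumerate}
\item[(i)] If $V\in\sO$ has q-character $[\la]\Psi_{i,a}\chi_q(L^-_{i,b})$, then
\[
\cT_V(u)=\La^\la\chi_i(\La)^{-1}\,\cQ_i(au)\,\overline\cQ_i(bu).
\]
\item[(ii)] For $\mathfrak{sl}_2$, with either $\tau$ and in terms of $z$,
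\[
\cT_\upsilon(z)=\La^{(\mu+1)\varpi}(1-\La^{-\al})\,\cT_\varrho(q^{-\mu/2}z)\,\cT_{\bar\varrho}(q^{\mu/2}z).
\]
\item[(iii)] For a finite-dimensional $U$-module $V$, the operator $\cT_V(u)$ is obtained from $\chi_q(V)$ by substituting $\La^{\varpi_i}\cQ_i(au/q_i)\cQ_i(auq_i)^{-1}$ for $Y_{i,a}$.
\end{enumerate}
\end{crl}

Part (i) applies to the asymptotic modules of \cite{Zh17}, the analogues of $\upsilon$ in higher rank. For $\tau\ne\id$, part (ii) is the relation announced in \cite{CVW23}.

\begin{proof}
By (Q1) and (Q3), the identities $\chi_i[V]=[\la][L^+_{i,a}][L^-_{i,b}]$ and the generalized Baxter relations of \cite{FH15} hold in $K_0(\sO)$. Theorem \ref{thm:hom} turns them into (i) and (iii). For (ii) use $\cO$, and note that the composition factors of $\phi$ are the $[-(\mu+1)\varpi-n\al]$, $n\ge0$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The definition of $\cQ_i$ as a trace cannot be extended to the other boundaries. If $X\neq\emptyset$, then $G$ does not act on Borel modules. If $X=X'=\emptyset$ and $a_{0,\tau0}=0$, then $\ga_0=\ga_{\tau0}$, so $\La^{\theta+\al_{\tau0}}=1$ on $M^0$ for all parameters. The constant term $\chi_{\tau0}(\La)$ of the trace then diverges on $M^0$, by (Q3).
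\end{rmk}

\section{The spectrum}\label{sec:spectrum}

In this section $0<|q|<1$ and the boundaries need not be twistable. We take $M=M_1\ot\cdots\ot M_N$ with simple factors. We shall recover the Q-functions as limits of Kirillov--Reshetikhin transfer matrices, as proposed for the XXZ chain in \cite{YNZ06}, and control the poles during the limit.

\subsection{Poles of transfer matrices}
The first lemma adapts the argument used for R-matrices in \cite{KS95}.

\begin{lemma}\label{lem:mero}
On finite-dimensional $U$-modules, the series $\cR$, $\cS$, $\wt\cS$, $\cK$, $\wt\cK$ and $\cT$ converge near $z=0$ and extend meromorphically to $\C$.
\end{lemma}
\begin{proof}
Let $V^\vee$ be the dual of $V$ defined by $S^{-1}$. The pairing $\mathsf{ev}:V\ot V^\vee\to\C$ is a module map. Also $V^{\vee\vee}$ is the pullback of $V$ by $\zeta^2$, so $V^{\vee\vee}\cong V_c$ for some $|c|<1$. On $V\ot V^\vee\ot V'$ we have $\mathsf{ev}\circ\cS_{13}=\mathsf{ev}\circ\cS_{23}^{-1}$. This writes $\cS_{VV'}(z)$ as a linear function of $\cS_{V^\vee V'}(z)^{-1}$. Applying it twice writes $\cS_{VV'}(z)$ as a rational function of $\cS_{VV'}(cz)$, and Lemma \ref{lem:poincare} applies. Likewise \eqref{K:cop} gives
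\[
\mathsf{ev}\circ\cK_V(z)_1=\mathsf{ev}\circ\cK_{V^\vee}(z)_2^{-1}\,\cS_{VV^\vee}(z^2)^{-1},
\]
and the same argument applies to $\cK_V$. The remaining series are built from these by pullback, inversion, products and traces.
\end{proof}

For a simple module $M'$, let $\rho(u)$ be the eigenvalue of $\cR_{F_iM'}$ on the tensor product of highest weight vectors. Define $\mathsf f_i^{M'}\in1+u\C[[u]]$ by $\mathsf f_i^{M'}(u/q_i)/\mathsf f_i^{M'}(q_iu)=\rho(u)/\rho(0)$. It is meromorphic by Lemma \ref{lem:poincare}. This is the factor which is removed in \cite{FH15} to make closed-chain Q-operators polynomial. On the highest weight line of $F_i^{(k)}\ot M'$, the R-matrix acts by a constant multiple of $\mathsf f_i^{M'}(u)/\mathsf f_i^{M'}(q_i^{2k}u)$.

We need the following special case of Zhang's polynomiality theorem for R-matrices (\cite{Zh24}, see also \cite[Thm.~4.2]{HZ25}). \emph{Normalize $\cR$ on $F_i^{(k)}\ot M'$ to fix the highest weight line. There is a polynomial $\mathsf n$, independent of $k$ and with $\mathsf n(0)=1$, such that $\mathsf n(q_i^{2k}u)$ times this operator is a polynomial.} Put
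\[
\mathsf f_i=\prod_{n=1}^N\mathsf f_i^{M_n}\,\mathsf f_i^{\psi^*M_n}.
\]

\begin{lemma}\label{lem:poles}
There are entire functions $g_i(u)$ with $g_i(0)=1$, depending on the boundaries but not on $M$, with the following property. On any given disc, $g_i\mathsf f_i^{-1}\cT_{F_i^{(k)}}$ is holomorphic for all large $k$.
\end{lemma}
\begin{proof}
By Zhang's theorem and $\cS_{VM_n}=\cR_{V,\psi^*M_n}$, the factor $\mathsf f_i^{-1}$ removes the poles of $\cR$ and $\cS$ in \eqref{T:def} from the disc once $k$ is large. It remains to treat $\cK$ and $\wt\cK$.

Choose an entire function $\mathsf e$ with $\mathsf e(0)=1$ which clears the poles of $\cK_{F_i}$, $\wt\cK_{F_i}$, $\cS_{F_iF_i}$ and $\wt\cS_{F_iF_i}$. Put $z_m=q_i^{(2m-1)/h}z$. By \eqref{K:cop}, $\cK$ acts on $\bigotimes_{m\le k}(F_i)_{z_m}$ as a product of the $\cK_{F_i}(z_m)$ and the $\cS_{F_iF_i}(z_mz_{m'})$ for $m<m'$, each occurring once. The same holds for $\wt\cK$ and $\wt\cS$. Passing to a subquotient creates no poles. Hence the convergent product
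\[
\prod_{m\ge1}\mathsf e(z_m)^2\prod_{m<m'}\mathsf e(z_mz_{m'})^2
\]
clears the poles of $\wt\cK\ot\cK$ on $F_i^{(k)}\ot F_i^{(k)}$ for all $k$. Let $g_i$ be the product of its rotations by the $h$-th roots of unity.
\end{proof}

\subsection{Limits of q-characters}
Let $\cC$ be a finite-dimensional commutative normed algebra, and $\la\mapsto\La^\la$ a homomorphism $P\to\cC^\times$.

\begin{lemma}\label{lem:limit}
Suppose $\|\La^{-\al_j}\|<1$ for all $j\in I$. Let $Z_{j,r}\in\cC^\times$ satisfy $\|Z_{j,r}^{\pm1}-1\|\le Cb^r$ for $r\ge-3$, where $0<b<1$. Under the substitution $Y_{j,q^r}\mapsto\La^{\varpi_j}Z_{j,r}$,
\[
\La^{-k\varpi_i}\chi_q(F_i^{(k)})\;\longrightarrow\;\chi_i(\La)\prod_{m\ge1}Z_{i,(2m-1)d_i}\qquad(k\to\infty),
\]
uniformly for fixed $\La,C,b$. Moreover $\chi_i(\La)$ is invertible.
\end{lemma}
\begin{proof}
The highest monomial contributes the product, so we divide by it. The image of $A_{j,q^r}^{-1}$ tends to $\La^{-\al_j}$ as $r\to\infty$. Choose $\epsilon<1$ and $r_0$ such that its norm is at most $\epsilon$ for $r>r_0$.

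Each monomial of $F_i^{(k)}$ is a product of monomials of the $F_i(q_i^{2m-1})$. By (Q2) it contains only $A^{-1}_{j,q^r}$ with $r>0$, and the number of factors with $r\le r_0$ is bounded independently of $k$. So a monomial with $n$ factors has norm $O(\epsilon^n)$. The number of such monomials is at most the sum of the coefficients of degree $n$ in $\chi_i^2$, which grows polynomially by (Q3).

For fixed $n$ and large $k$, (Q4) shows that these monomials form a fixed finite family shifted by $q_i^{2k}$. Their sum therefore tends to the part of $\chi_i(\La)$ of degree $n$. Dominated convergence gives the limit, and (Q3) gives invertibility.
\end{proof}

Let $\varepsilon^2=0$. Define a square matrix $\Gamma(x,\La)$ by requiring that $Y_{j,q^r}\mapsto\La^{\varpi_j}(1+\varepsilon\eta_jx^r)$ sends $\chi_q(F_i)$ to $\chi_{F_i}(\La)+\varepsilon\La^{\varpi_i}(\Gamma\eta)_i$, where $\chi_{F_i}$ is the ordinary character. By (Q2), $\Gamma$ is polynomial in $x$ and the $\La^{-\al_j}$, and is the identity at $x=0$.

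\begin{lemma}\label{lem:nonres}
Let $\cC=\C$. If $|x|<1$ and $|\La^{-\al_j}|\le1$ for all $j\in I$, then $\det\Gamma(x,\La)\ne0$.
\end{lemma}
\begin{proof}
First let $x\neq0$ and all $|\La^{-\al_j}|<1$, and suppose $\Gamma\eta=0$. Then the substitution above produces no $\varepsilon$-term in any $\chi_q(F_i(q^s))$. By (Q1) it produces none in $\chi_q(F_i^{(k)})$. Lemma \ref{lem:limit} for $\C[\varepsilon]$ gives $\chi_i(\La)\eta_ix^{d_i}/(1-x^{2d_i})=0$, so $\eta=0$.

In general, $\det\Gamma(\,\cdot\,,\La)$ is thus a locally uniform limit of functions without zeros in the unit disc. It equals $1$ at $x=0$, so Hurwitz's theorem applies.
\end{proof}

\subsection{Q-functions}
By a \emph{joint eigenvalue} we mean the ring homomorphism $\vartheta:\Rep\to\C[[u]]$ defined by a common eigenvector of all $\cT_V(u)$. The $\chi_{F_i}$ freely generate the Weyl-invariant characters. So there is $\La:P\to\C^\times$, unique up to the Weyl group, with $\vartheta_{F_i}(0)=\chi_{F_i}(\La)$ for all $i$. We choose it so that $|\La^{-\al_j}|\le1$ for all $j\in I$.

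\begin{thrm}\label{thm:spectrum}
Let $\vartheta$ be a joint eigenvalue.
\begin{enumerate}
\item[(i)] There are unique meromorphic functions $y_i$ on $\C$ with $y_i(0)=1$ such that, for all $V\in\Rep$, $\vartheta_V(u)$ is obtained from $\chi_q(V)$ by
\[
Y_{i,a}\mapsto\La^{\varpi_i}\,y_i(au/q_i)/y_i(auq_i).
\]
\item[(ii)] If $|\La^{-\al_j}|<1$ for all $j\in I$, then the functions $g_iy_i/\mathsf f_i$ are entire.
\item[(iii)] Let the boundaries be twistable. Let $t\neq0$ be so small that all eigenvalues of the operators $\La^{-\al_j}$ in \eqref{Lambda} have modulus less than $1$. Then the $t$-series defining the coefficients of $\cQ_i(u)$ converge, and $g_i\cQ_i/\mathsf f_i$ is an entire $\End(M)$-valued function.
\end{enumerate}
\end{thrm}

\begin{proof}
For (i) and (ii) take $\cC=\C$. For (iii) let $\cC\subset\End(M)$ be generated by the operators $\La^{\pm\varpi_j}$ and the coefficients of the $\cT_V$, $V\in\Rep$, and put $\vartheta=\cT$. Give this $\cC$ the $\ell^\infty$ operator norm of a weight basis, so that $\|\La^{-\al_j}\|<1$.

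\emph{Existence.} We seek $Z_j\in1+u\,\cC[[u]]$ such that $Y_{j,a}\mapsto\La^{\varpi_j}Z_j(au)$ sends each $\chi_q(F_i)$ to $\vartheta_{F_i}(u)$. At order $u^n$ this is a linear system for the $n$-th coefficients of the $Z_j$, with matrix $\Gamma(q^n,\La)$. By Lemma \ref{lem:nonres} there is a unique solution. By (Q1) the substitution then sends $\chi_q(V)$ to $\vartheta_V(u)$ for all $V$.

By (Q2), $Z_i(u)$ equals $\La^{-\varpi_i}\vartheta_{F_i}(u)$ minus a Laurent polynomial in the $Z_j(q^ru)$ with $r>0$. Lemmas \ref{lem:mero} and \ref{lem:poincare} show that the $Z_i$ are meromorphic. So is $y_i(u)=\prod_{m\ge1}Z_i(q_i^{2m-1}u)$, the unique normalized solution of $Z_i(u)=y_i(u/q_i)/y_i(q_iu)$. This proves (i).

\emph{Absence of poles.} Assume $\|\La^{-\al_j}\|<1$. Take a disc centred at $0$ whose boundary contains no pole of $\mathsf f_i^{-1}$ or of any $Z_j(q^ru)^{\pm1}$. This excludes only countably many radii. By Lemma \ref{lem:poles} the functions
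\[
g_i\,\mathsf f_i^{-1}\La^{-k\varpi_i}\,\vartheta_{F_i^{(k)}}
\]
are holomorphic on the closed disc for large $k$. By Lemma \ref{lem:limit} they converge to $\chi_i(\La)g_iy_i/\mathsf f_i$, uniformly on the boundary circle and near $0$. By the maximum principle they converge uniformly on the disc. Hence $g_iy_i/\mathsf f_i$ is holomorphic there, which proves (ii).

\emph{Comparison with the trace.} By Corollary \ref{crl:TQ}(iii), the ratios $\cQ_j(u/q_j)\cQ_j(q_ju)^{-1}$ satisfy the same linear systems as the $Z_j$, with $t$ formal. So the coefficients of $\cQ_i$ are the expansions at $t=0$ of those of $\chi_i(\La)y_i$. These are rational in $t$. By (Q3) and Lemma \ref{lem:nonres} they have no poles in the punctured disc where all $\|\La^{-\al_j}\|<1$. The expansions therefore converge there, and (iii) follows.
\end{proof}

\section{The XXZ chain with non-diagonal boundaries}\label{sec:XXZ}

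We now take $\mathfrak g=\mathfrak{sl}_2$, $\tau=\id$ and $X=\emptyset$, the case of the q-Onsager algebra, and make everything explicit. The parameters $\ga=\ga_1=\ga_0^{-1}\in\C^\times$ and $\si_j=(q^{-1}-q)s_j\in\C$ are arbitrary. Primes refer to the second boundary.

\subsection{K-operators}
Let $\Pi$ be the module $\C^2=\C v_+\oplus\C v_-$ of weights $\pm\varpi$, on which $e_1=f_0$ sends $v_-$ to $v_+$ and $e_0=f_1$ sends $v_+$ to $v_-$. The matrix $J$ exchanging $v_\pm$ identifies $\psi^*\Pi$ with $\Pi$. Solving \eqref{Ups:rel} in $\Pi_z$ shows that $\cK_\Pi(z)$ is a scalar multiple of
\[
K_\Pi(z)=\begin{pmatrix}\ga(1-z^4)&z(\si_1+\ga\si_0z^2)\\z(\ga\si_0+\si_1z^2)&1-z^4\end{pmatrix}.
\]
Up to normalization, $K_\Pi(z)J$ is the general six-vertex K-matrix with both off-diagonal entries nonzero. Put $\mathsf d(z)=\ga^{-1}\det K_\Pi(z)$. Define $E_j\in1+y\C[[y]]$ by
\[
E_j(py)=\ell_j(y)E_j(y),\qquad\ell_j(y)=1-\si_jy-\ga_jy^2 .
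\]
Thus $E_j(y)=e_p(by)e_p(b'y)$ if $\ell_j(y)=(1-by)(1-b'y)$.

\begin{thrm}\label{thm:explicit}
Up to invertible scalar series,
\begin{align*}
\cK_\varrho(z)&\propto K(z):=E_1(pza)\,E_0(za^\dag)\,\ga^{-D}q^{D^2},\\
\cK_{\bar\varrho}(z)&\propto E_0(pz\bar a^\dag)\,E_1(za)\,\ga^{-D}q^{D^2+2D},\\
\cK_\phi(z)&\propto E_1(qza)\,\ga^{-D}q^{D^2+(\mu+1)D}.
\end{align*}
\end{thrm}
\begin{proof}
The diagonal factors are the actions of $G$. To find $\Ups$ we degenerate Verma modules, as is done for diagonal boundaries in \cite{BT18}. Rescaling $e_1$ and $f_1$ in $\upsilon$ gives, with $m=q^{\mu-1}$, the $U$-module
\[
e_0=qmf_1=\frac{a^\dag}{1-p},\qquad e_1=qmf_0=\frac{pa(1-m^2p^{1-D})}{1-p},\qquad k_1=k_0^{-1}=mp^{-D}.
\]
The coefficients of $\Ups$ act polynomially in $m$, and at $m=0$ the $e_j$ act as in $\varrho$. Evaluate \eqref{Ups:rel} in the shifted module, multiply by $m$ and set $m=0$. For $\Ups=\Ups_\varrho(z)$ this gives
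\[
[\Ups,a^\dag]=p^D(p\si_1z+p^2\ga_1z^2a)\,\Ups,\qquad[a,\Ups]=\Ups\,(\si_0z+\ga_0z^2a^\dag)\,p^D .
\]
We have $[a^n,a^\dag]=(1-p^n)p^Da^{n-1}$ and $[a,(a^\dag)^n]=(1-p^n)(a^\dag)^{n-1}p^D$. So $E_1(pza)$ satisfies the first equation and $E_0(za^\dag)$ the second. Writing $\Ups=E_1(pza)\,Y\,E_0(za^\dag)$, the equations become $[Y,a^\dag]=[a,Y]=0$. Hence $Y$ is a scalar.

The algebra generated by $e_0,e_1$ with the relation $e_1e_0-pe_0e_1=p/(1-p)$ acts faithfully on $\varrho$. So $\Ups\propto E_1((1-p)ze_1)E_0((1-p)ze_0)$ in that algebra. In $\bar\varrho$ the same relation holds with the indices $0,1$ exchanged, and \eqref{Ups:rel} is symmetric under this exchange. This gives $\cK_{\bar\varrho}$. Finally, only the $\Ups_{n\al_1}$ act on $\phi$, and by the same formula their sum is $E_1((1-p)ze_1)$.
\end{proof}

\subsection{Fusion}
We have $\cR_{\varrho\Pi}(z)=r(z)\cL(z)$ \cite[Sec.~5.1]{CVW23} and $\cR_{\Pi\Pi}(z)=r_\Pi(z)R(z)$, for scalar series $r,r_\Pi$. Here
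\[
\cL(z)=\begin{pmatrix}q^D&zq^{-D}a^\dag\\zq^{D+2}a&q^{-D}-q^{D+2}z^2\end{pmatrix},
\]
and the six-vertex matrix $R(z)$ is given by
\[
R\,v_\pm\ot v_\pm=(1-pz^2)v_\pm\ot v_\pm,\qquad R\,v_\pm\ot v_\mp=q(1-z^2)v_\pm\ot v_\mp+(1-p)z\,v_\mp\ot v_\pm .
\]
A superscript $J$ denotes conjugation by $J$ in the second factor, so that $\cS_{V\Pi}=\cR_{V\Pi}^J$. By \cite{VW20} and \cite[Sec.~7]{CVW23} there is an exact sequence
\begin{equation}\label{SES}
0\to\varrho_{qz}\ot[-\varpi]\xrightarrow{\ \iota\ }\varrho_z\ot\Pi_z\xrightarrow{\ \pi\ }\varrho_{z/q}\ot[\varpi]\to0,\qquad
\iota=\begin{pmatrix}q^{-D}a^\dag\\-q^{D+1}\end{pmatrix},\quad\pi=\bigl(q^D,\;q^{-D}a^\dag\bigr).
\end{equation}

\begin{lemma}\label{lem:fusion}
Let $\mathbf K=K(z)_1\cL^J(z^2)K_\Pi(z)_2$. Then
\[
\mathbf K\,\iota=c_+(z)\,\iota\,K(qz)q^D,\qquad\pi\,\mathbf K=c_-(z)\,K(z/q)q^{-D}\,\pi,
\]
where $c_+(z)=1-z^4$ and $c_-(z)=\ga\,\mathsf d(z)$.
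\end{lemma}
\begin{proof}
By \eqref{K:cop} and \eqref{SES}, the identities hold for some scalar series $c_\pm$. Write $H(z)=E_1(pza)E_0(za^\dag)$ and $G=\ga^{-D}q^{D^2}$. Moving $G$ to the right gives
\[
\mathbf K=H(z)\begin{pmatrix}q^{-D}&0\\0&q^D\end{pmatrix}\mathsf P\,G,\qquad
\mathsf P=\begin{pmatrix}1-p^{D+1}z^4&q\ga z^2a\\(q\ga)^{-1}z^2a^\dag&1\end{pmatrix}K_\Pi(z).
\]
The first components of the two identities are then
\begin{align}
H(z)\bigl(\ga^{-1}q^{-D}\mathsf P_{11}q^Da^\dag-p\,q^{-D}\mathsf P_{12}q^D\bigr)&=c_+\,a^\dag q^{-D}H(qz)q^D,\notag\\
q^DH(z)q^{-D}\,\mathsf P_{11}+q^{-1}a^\dag q^{-D}H(z)q^D\,\mathsf P_{21}&=c_-\,H(z/q).\label{H:rec}
\end{align}
The coefficients on both sides lie in the algebra generated by $a$ and $a^\dag$. Apply its homomorphism to $\C[x^{\pm1}]$ given by $a\mapsto x$, $a^\dag\mapsto x^{-1}$, which kills $p^D$. Then cancel the factors $E_j$ using $E_j(py)=\ell_j(y)E_j(y)$. With $K_\Pi=(\mathsf k_{ij})$ the result is
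\begin{align*}
c_+\,\ell_1(pzx)&=\ga^{-1}\mathsf k_{11}+pz^2x\,\mathsf k_{21}-px\,(\mathsf k_{12}+p\ga z^2x\,\mathsf k_{22}),\\
c_-&=\ell_0\Bigl(\frac z{qx}\Bigr)(\mathsf k_{11}+q\ga z^2x\,\mathsf k_{21})+\frac{\ell_1(qzx)}{qx}\Bigl(\frac{z^2\mathsf k_{11}}{q\ga x}+\mathsf k_{21}\Bigr).
\end{align*}
The constant terms in $x$ give $c_+=\mathsf k_{11}/\ga$ and $c_-=\mathsf k_{11}\mathsf k_{22}-\mathsf k_{12}\mathsf k_{21}$.
\end{proof}

\subsection{The Q-operator}
Let $0<|q|<1$ and $M=\Pi_{\xi_1}\ot\cdots\ot\Pi_{\xi_N}$ with $\xi_n\in\C^\times$. Put
\begin{align*}
T(z)&=\Tr_0\Bigl(\operatorname{adj}K'_\Pi(qz)\,R_{0N}(\tfrac z{\xi_N})\cdots R_{01}(\tfrac z{\xi_1})\,K_\Pi(z)\,R^J_{01}(z\xi_1)\cdots R^J_{0N}(z\xi_N)\Bigr),\\
Q^\circ(z)&=\Tr_W\Bigl(K'(qz)^{-1}\,\cL_N(\tfrac z{\xi_N})\cdots\cL_1(\tfrac z{\xi_1})\,K(z)\,\cL^J_1(z\xi_1)\cdots\cL^J_N(z\xi_N)\Bigr),
\end{align*}
where $\operatorname{adj}$ is the adjugate. Since $R$ commutes with $J\ot J$, the polynomial $T$ is Sklyanin's transfer matrix for the K-matrices $K_\Pi(z)J$ and $J\operatorname{adj}K'_\Pi(qz)$. Both $T$ and $Q^\circ$ are even in $z$. Finally put
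\[
g(z)=\prod_{n\ge1}\mathsf d(q^nz),\qquad B(z)=q^N\prod_{n=1}^N(1-z^2\xi_n^2)(1-z^2\xi_n^{-2}).
\]

\begin{thrm}\label{thm:XXZ}
Suppose $\ga'/\ga\notin\{p^{-1},p^{-2},\dots\}$. There is a unique even entire function $Q:\C\to\End(M)$ with $Q(0)=1$ and
\begin{equation}\label{TQ}
(1-pz^4)\,T(z)Q(z)=\ga'(1-z^4)\,\mathsf d(qz)\mathsf d'(qz)\,B(z)\,Q(qz)+\ga(1-p^2z^4)\,B(qz)\,Q(z/q).
\end{equation}
Its values commute with each other and with those of $T$. If $|\ga'/\ga|<|q|^{2N}$, then $Q=(1-\ga'/\ga)\,g\,Q^\circ$, and the trace defining $gQ^\circ$ converges for all $z$.
\end{thrm}

Conjugating by $J^{\ot N}$ inverts $\ga$ and $\ga'$ and exchanges the indices $0,1$, up to a scalar factor in $T$. So one can always arrange $|\ga'/\ga|\le1$, and no values of the parameters are lost.

\begin{proof}
\emph{The relation for formal $t$.} Write $\cK_\varrho=\nu K$ and $\cK_\Pi=\nu_\Pi K_\Pi$ with scalar series $\nu,\nu_\Pi$. Lemma \ref{lem:fusion} gives
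\[
\nu(z)\,\nu_\Pi(z)\,r(z^2)\,c_\pm(z)=\Omega(\mp\varpi)\,q^{1/4}\,\nu(q^{\pm1}z),
\]
and likewise for the second boundary. Apply $\cL_{13}R_{23}$ to $\iota(w_0)\ot v_+$ and to $w_0\ot v_+\ot v_+$. By \eqref{SES} this gives
\[
r(z)\,r_\Pi(z)\,\beta_\pm(z)=r(q^{\pm1}z),\qquad\beta_+=q^{1/2}(1-z^2),\quad\beta_-=q^{1/2}(1-pz^2).
\]
In particular $r(z^2)/r(pz^2)=(1-p^2z^4)/(1-pz^4)$.

By Theorem \ref{thm:hom} and \eqref{SES}, $\cT_\Pi(z)\cT_\varrho(z)=\La^{-\varpi}\cT_\varrho(qz)+\La^{\varpi}\cT_\varrho(z/q)$. Here $\wt\cK(z)=\cK'(qz)^{-1}$ and $\La^\varpi=\Omega(\varpi)/\Omega'(\varpi)$, with $t$ absorbed in $\Omega$. Inserting the scalar factors, we obtain
\[
\frac{T(z)Q^\circ(z)}{\ga'\mathsf d'(qz)}=\frac{1-p^2z^4}{1-pz^4}\sum_\pm\frac{c_\pm(z)}{c'_\pm(qz)}\prod_{n=1}^N\beta_\pm(z/\xi_n)\beta_\pm(z\xi_n)\;Q^\circ(q^{\pm1}z).
\]
Since $g(z/q)=\mathsf d(z)g(z)$, this is \eqref{TQ} for $gQ^\circ$.

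\emph{Convergence.} The operators $a$ and $a^\dag$ are bounded on $\ell^1$, so $gH$ is holomorphic with bounded matrix entries for small $z$. Multiplied by $g(z)$, equation \eqref{H:rec} expresses $\ga(gH)(z/q)$ through $(gH)(z)$. It uses only conjugation by $q^{\pm D}$ and multiplication by band matrices with bounded entries polynomial in $z$. By induction on the radius, the entries of $gH$ are entire, and on each disc $|(gH)_{mn}|\le C^{1+|m-n|}$ for some $C$.

The functions $1/E'_j(y)=\prod_{n\ge0}\ell'_j(p^ny)$ are entire. So on each disc the entries of $H'(qz)^{-1}$ are $O(\epsilon^{|m-n|})$ for every $\epsilon>0$. The matrices $\cL$ and $G\cL^JG^{-1}$ are tridiagonal, with entries $O(|q|^{-n})$ in row $n$. The Gaussians in $K$ and $K'^{-1}$ cancel in the trace, leaving $(\ga'/\ga)^D$.

Hence the $n$-th diagonal term in $gQ^\circ$ is $O(|\ga'/\ga|^n|q|^{-2Nn})$, locally uniformly in $z$ and in $t\neq0$. For $|\ga'/\ga|<|q|^{2N}$ we may therefore set $t=1$, and $gQ^\circ$ is entire. Its value at $0$ is $(1-\ga'/\ga)^{-1}$.

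\emph{Continuation.} Write $Q=\sum_nQ_nz^{2n}$. Since $T(0)=q^N(\ga+\ga')$, equation \eqref{TQ} expresses $(1-p^n)(\ga'-\ga p^{-n})Q_n$ through lower coefficients. This proves uniqueness and commutativity. It also defines $Q_n$ as a holomorphic function of $\ga'$ on the connected set $\C^\times\setminus\{\ga p^{-1},\ga p^{-2},\dots\}$.

By Lemma \ref{lem:poincare} the series converges near $0$, locally uniformly in $\ga'$. Equation \eqref{TQ} continues it meromorphically, and its possible poles lie at points independent of $\ga'$. The principal parts there are holomorphic in $\ga'$ and vanish for small $\ga'$. So they vanish identically.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:hom} transports every relation in $K_0(\sO)$ to open chains with twistable boundaries, and Theorem \ref{thm:spectrum} describes the spectrum for a larger class of boundaries. One would like such a description for every pair of integrable boundaries, and we fall short of this in four respects.
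\begin{enumerate}
\item[(i)] The two boundaries must have the same $\tau$, with $X\cup X'\neq\hat I$. This excludes, for instance, XXZ chains with one diagonal and one non-diagonal boundary. Triangular K-matrices are not treated either.
\item[(ii)] Outside the twistable case we obtain Q-functions but no trace formula. Remark \ref{rmk:sharp} shows that the trace \eqref{T:def} cannot provide one.
\item[(iii)] If $|\La^\al|=1$ for some root $\al$, Theorem \ref{thm:spectrum} gives meromorphic Q-functions but does not bound their poles.
\item[(iv)] The analytic results assume $|q|<1$, and the boundary factors $g_i$ are explicit only in Section \ref{sec:XXZ}.
\end{enumerate}

\appendix
\section{A lemma on q-difference equations}\label{app}

The following statement is classical; we include a proof for completeness.

\begin{lemma}\label{lem:poincare}
Let $0<|c_1|,\dots,|c_l|\le c<1$, and let $y\in\C^n[[z]]$ satisfy
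\[
y(z)=\Phi\bigl(z;y(c_1z),\dots,y(c_lz)\bigr).
\]
Suppose that $\Phi$ is rational in its last $l$ arguments, with coefficients entire in $z$ and denominators nonzero at $(0;y(0),\dots,y(0))$. Then $y$ converges near $0$ and extends meromorphically to $\C$. If $\Phi$ and the coefficients of $y$ depend holomorphically on a parameter, the convergence is locally uniform in it.
\end{lemma}
\begin{proof}
Let $C$ be a Lipschitz constant for $\Phi$ in each of its last $l$ arguments near the given point. Choose $m\ge1$ with $lCc^m<\frac12$, and let $y_0$ be the truncation of $y$ below degree $m$. Consider the holomorphic functions $v$ on a small disc which vanish to order $m$ at $0$. By Schwarz's lemma, $\|v(c_jz)\|\le c^m\|v\|$ in the supremum norm. So if the disc is small enough, the map
\[
v\mapsto\Phi\bigl(z;(y_0+v)(c_1z),\dots,(y_0+v)(c_lz)\bigr)-y_0
\]
is a contraction of a small ball, and has a fixed point. The inequality $lCc^m<\frac12$ also shows that each coefficient of degree at least $m$ of a formal solution is determined by the lower ones. So the fixed point is $y-y_0$. All choices can be made locally uniformly in a parameter. Finally, the equation extends $y$ meromorphically from any disc to one $1/c$ times larger.
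\end{proof}

\end{document}
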